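\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gb}{\overline{G}}

\begin{document}

\begin{center}
{\LARGE A short proof of two conjectures on Kemeny's constant\\[4pt] via algebraic connectivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kemeny's constant $\K(G)$ of a connected graph $G$ is the mean time a random walk needs to hit a vertex drawn from its stationary distribution. Kim et al.\ conjectured that $\K(G)=O(n)$ for graphs of order $n$ and diameter two. They also conjectured that $\min\{\K(G),\K(\Gb)\}=O(n)$ for all graphs, and that $\K(G)\K(\Gb)=O(n^4)$ when $G$ and its complement $\Gb$ are connected. Li, Sun and Yang recently proved these statements with explicit constants. We give a short, self-contained proof, with better constants, based on the single inequality
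\[
\K(G)\le\Bigl(1+\frac1{\mu(G)}\Bigr)(n-1),
\]
where $\mu(G)$ is the algebraic connectivity. For diameter two we obtain $\K(G)\le2(n-1)$, where the constant $2$ is best possible. For complementary graphs we obtain
\[
\min\{\K(G),\K(\Gb)\}\le5(n-1)
\]
and, when both are connected, $\K(G)\K(\Gb)\le\frac52n(n-1)^3$.
\end{abstract}

\section{Introduction}

Consider the simple random walk on a connected graph $G$ with $n\ge2$ vertices and $m$ edges. Write $d_G(v)$ for the degree of $v$ and $E_uT_v$ for the mean hitting time of $v$ from $u$, with $E_uT_u=0$. \emph{Kemeny's constant} is
\[
\K(G)=\sum_{v\in V(G)}\frac{d_G(v)}{2m}\,E_uT_v,
\]
a sum whose value is the same for every $u$~\cite{KS}. By convention, $\K(G)=\infty$ if $G$ is disconnected.

This constant also has an electrical description. Regard every edge as a unit resistor, and let $r_G(u,v)$ be the effective resistance between $u$ and $v$. It never exceeds the distance between $u$ and $v$~\cite{KR}. Averaging the commute-time identity $E_uT_v+E_vT_u=2m\,r_G(u,v)$ of~\cite{CRRST} over stationary $u$ and $v$ gives the standard formula
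\begin{equation}\label{eq:K}
\K(G)=\frac1{4m}\sum_{u,v\in V(G)}d_G(u)d_G(v)\,r_G(u,v),
\end{equation}
in which the sum is over ordered pairs.

Kim et al.~\cite{Kim} studied the growth of $\K(G)$ with $n$, and posed two conjectures. The first concerns graphs of small diameter.

\begin{conjecture}[\cite{Kim}]\label{c1}
Graphs of order $n$ and diameter two satisfy $\K(G)=O(n)$.
\end{conjecture}

The second is of Nordhaus--Gaddum type, that is, it relates $G$ to its complement $\Gb$.

\begin{conjecture}[\cite{Kim}]\label{c2}
Graphs of order $n$ satisfy $\min\{\K(G),\K(\Gb)\}=O(n)$. Those for which $G$ and $\Gb$ are both connected also satisfy $\K(G)\K(\Gb)=O(n^4)$.
\end{conjecture}

Li, Sun and Yang~\cite{LSY} proved both conjectures. For the first, they bound $r_G(u,v)$ by selecting large subsets of the neighborhoods of $u$ and $v$ and counting how often each edge is used by short paths between them. For the second, they distinguish cases by diameter. Their hardest case uses dominating pairs, eigenvalue interlacing, Rayleigh monotonicity, and a theorem of Kim and Madras~\cite{KM} on the spectral gaps of the random walks on $G$ and $\Gb$.

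In this paper we replace these arguments by one estimate, which takes a few lines to prove. For distinct vertices $u,v$ of any connected graph,
\begin{equation}\label{eq:key}
r_G(u,v)\le\Bigl(1+\frac1{\mu(G)}\Bigr)\Bigl(\frac1{d_G(u)}+\frac1{d_G(v)}\Bigr),
\end{equation}
where $\mu(G)$ is the algebraic connectivity. Two elementary lower bounds on $\mu$ then give the following results.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
Upper bound on & Li, Sun and Yang~\cite{LSY} & This paper\\ \hline
$r_G(u,v)$, diameter two & $(3+\sqrt5)\bigl(\frac1{d_G(u)}+\frac1{d_G(v)}\bigr)$ & $2\bigl(\frac1{d_G(u)}+\frac1{d_G(v)}\bigr)$\\
$\K(G)$, diameter two & $(3+\sqrt5)(n-1)$ & $2(n-1)$\\
$\min\{\K(G),\K(\Gb)\}$ & $(8+2\sqrt5)n-(10+2\sqrt5)$ & $5(n-1)$\\
$\K(G)\K(\Gb)$, both connected & $\frac{3+\sqrt5}2\,n^4$ & $\frac52\,n(n-1)^3$
\end{tabular}
\end{center}

In every row the new bound is smaller for all $n\ge2$. The proofs use only the standard facts above and the spectral theorem for symmetric matrices.

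The closest precursors of \eqref{eq:key} that we know use the spectral gap $\gamma$ of the random walk. Lov\'asz~\cite{Lov} gives the same inequality with $1/\gamma$ in place of $1+1/\mu(G)$. This does not suffice here, since $\gamma$ can be of order $1/n$ in diameter two. Von Luxburg, Radl and Hein~\cite{LRH} split off the term $1/d_G(u)+1/d_G(v)$ and bound the remainder using $\gamma$ and the minimum degree. We use the same splitting, and our observation is that $\mu(G)$ controls the remainder with no loss in the degrees. The two lower bounds on $\mu$ (Lemmas~\ref{lem:diam} and~\ref{lem:comp}) are not new. We prove them in full, by arguments taken from Einollahzadeh and Karkhaneei~\cite{EK}. The passage from a resistance bound to a bound on $\K(G)$ is the summation used in~\cite{LSY}.

Section~2 fixes notation, and Section~3 proves \eqref{eq:key}. Conjectures~\ref{c1} and~\ref{c2} are deduced in Sections~4 and~5, respectively. Section~6 discusses the optimal constants.

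\section{Preliminaries}

Graphs are finite and simple, and have order $n\ge2$. The neighborhood of a vertex $v$ is $N_G(v)$. Real functions on $V(G)$ are treated as column vectors, with Euclidean norm $\|\cdot\|$. We write $\one_S$ for the indicator vector of a set $S$, and put $e_v=\one_{\{v\}}$ and $\one=\one_{V(G)}$.

The Laplacian is $L_G=D_G-A_G$, where $D_G$ is the diagonal matrix of degrees and $A_G$ is the adjacency matrix. It is symmetric, and
\[
(L_Gf)(u)=\sum_{x\in N_G(u)}\bigl(f(u)-f(x)\bigr),
\qquad
f^\top L_Gf=\sum_{uv\in E(G)}\bigl(f(u)-f(v)\bigr)^2 .
\]
Since $L_G\one=0$, the subspace $\one^\perp$ is invariant under $L_G$. The least eigenvalue of $L_G$ on $\one^\perp$ is the \emph{algebraic connectivity} $\mu(G)$~\cite{Fie}. A corresponding unit eigenvector in $\one^\perp$ is called a \emph{Fiedler vector}. These definitions also apply to disconnected graphs, and the quadratic form shows that $\mu(G)>0$ exactly when $G$ is connected.

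Suppose that $G$ is connected. For each $q\in\one^\perp$ there is then a unique $\psi\in\one^\perp$ with $L_G\psi=q$. Expanding $q$ in an orthonormal eigenbasis gives
\begin{equation}\label{eq:inv}
q^\top\psi\le\frac{\|q\|^2}{\mu(G)}.
\end{equation}
Finally, by definition, $r_G(u,v)=(e_u-e_v)^\top\phi$ for any solution $\phi$ of $L_G\phi=e_u-e_v$.

\section{Bounds on Kemeny's constant in terms of algebraic connectivity}

To send a unit current from $u$ to $v$, we spread it evenly over $N_G(u)$ and collect it evenly from $N_G(v)$. What remains to be transported is a vector of small norm, to which we apply \eqref{eq:inv}.

\begin{theorem}\label{thm:key}
If $u$ and $v$ are distinct vertices of a connected graph $G$, then
\[
r_G(u,v)\le\Bigl(1+\frac1{\mu(G)}\Bigr)\Bigl(\frac1{d_G(u)}+\frac1{d_G(v)}\Bigr).
\]
\end{theorem}

\begin{proof}
Put
\[
s=\frac1{d_G(u)}+\frac1{d_G(v)},\qquad
y=\frac{e_u}{d_G(u)}-\frac{e_v}{d_G(v)},\qquad
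q=A_Gy=\frac{\one_{N_G(u)}}{d_G(u)}-\frac{\one_{N_G(v)}}{d_G(v)}.
\]
Then $q\in\one^\perp$, and
\[
\|q\|^2=s-\frac{2\,|N_G(u)\cap N_G(v)|}{d_G(u)d_G(v)}\le s,
\qquad
y^\top q=-\frac{2\,(A_G)_{uv}}{d_G(u)d_G(v)}\le0 .
\]
Take $\psi\in\one^\perp$ with $L_G\psi=q$. We have $L_G(y+\psi)=L_Gy+q=D_Gy=e_u-e_v$. Hence, by the symmetry of $L_G$ and \eqref{eq:inv},
\[
r_G(u,v)=(e_u-e_v)^\top y+(L_Gy+q)^\top\psi
=s+y^\top q+q^\top\psi\le s+\frac{s}{\mu(G)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:key}
Every connected graph $G$ of order $n$ satisfies
\[
\K(G)\le\Bigl(1+\frac1{\mu(G)}\Bigr)(n-1).
\]
\end{corollary}

\begin{proof}
The terms with $u=v$ in \eqref{eq:K} vanish. Apply Theorem~\ref{thm:key} to the others, and use
$\sum_{u\ne v}\bigl(d_G(u)+d_G(v)\bigr)=4m(n-1)$.
\end{proof}

\section{Bounds for graphs of diameter two}

For Conjecture~\ref{c1} it is now enough to bound $\mu(G)$ below by a positive constant.

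\begin{lemma}[see \cite{EK}]\label{lem:diam}
If $\diam(G)\le2$, then $\mu(G)\ge1$.
\end{lemma}

\begin{proof}
Let a Fiedler vector $f$ attain its maximum at $u$ and its minimum at $v$. As $f$ is not constant, $f(u)>f(v)$. Some vertex $z$ is equal or adjacent to each of $u$ and $v$. All terms in the following two sums are nonnegative, so
\begin{align*}
\mu(G)\bigl(f(u)-f(v)\bigr)
&=\sum_{x\in N_G(u)}\bigl(f(u)-f(x)\bigr)+\sum_{x\in N_G(v)}\bigl(f(x)-f(v)\bigr)\\
&\ge\bigl(f(u)-f(z)\bigr)+\bigl(f(z)-f(v)\bigr)=f(u)-f(v).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:diam}
If $G$ has order $n$ and diameter two, then
\[
r_G(u,v)\le2\Bigl(\frac1{d_G(u)}+\frac1{d_G(v)}\Bigr)\quad\text{for all }u\ne v,
\qquad\text{and}\qquad
\K(G)\le2(n-1).
\]
\end{theorem}

\begin{proof}
Insert Lemma~\ref{lem:diam} into Theorem~\ref{thm:key} and Corollary~\ref{cor:key}.
\end{proof}

This proves Conjecture~\ref{c1}. The same improvement from $3+\sqrt5$ to $2$ carries over to the bounds in~\cite{LSY} on the Kirchhoff index $Kf(G)=\frac12\sum_{u,v}r_G(u,v)$ and its degree-weighted version $Kf^*(G)=2m\K(G)$. For diameter two, Theorem~\ref{thm:diam} gives at once
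\[
Kf(G)\le2(n-1)\sum_{v\in V(G)}\frac1{d_G(v)},\qquad Kf^*(G)\le4m(n-1).
\]

\section{Nordhaus--Gaddum bounds}

For Conjecture~\ref{c2} we need one of $\mu(G)$ and $\mu(\Gb)$ to be bounded away from zero. Afshari et al.~\cite{AAMM} showed that the larger is at least $2/5$, and Einollahzadeh and Karkhaneei~\cite{EK} showed that the sum is at least $1$. We need neither theorem. The following weaker bound is enough, and it comes from the identity with which the proof in~\cite{EK} begins.

\begin{lemma}[cf.\ \cite{EK}]\label{lem:comp}
Every graph $G$, connected or not, satisfies $\mu(G)+\mu(\Gb)\ge\frac12$.
\end{lemma}

\begin{proof}
Label the vertices $1,\dots,n$, and let $f$ and $g$ be Fiedler vectors of $G$ and $\Gb$, respectively. Expanding the squares and using $\sum f_i=\sum g_i=0$, we get
\[
\sum_{i<j}(f_i-f_j)^2(g_i-g_j)^2=n\sum_if_i^2g_i^2+\|f\|^2\|g\|^2+2(f^\top g)^2\ge1 .
\]
For $i\ne j$ we have $(f_i-f_j)^2\le2(f_i^2+f_j^2)\le2$, and likewise $(g_i-g_j)^2\le2$. Each pair $ij$ is an edge of $G$ or of $\Gb$, so
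\[
1\le2\sum_{ij\in E(G)}(f_i-f_j)^2+2\sum_{ij\in E(\Gb)}(g_i-g_j)^2=2\mu(G)+2\mu(\Gb).\qedhere
\]
\end{proof}

\subsection{The minimum bound}

\begin{theorem}\label{thm:min}
Every graph $G$ of order $n\ge2$ satisfies
\[
\min\{\K(G),\K(\Gb)\}\le5(n-1).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:comp}, some $H\in\{G,\Gb\}$ has $\mu(H)\ge\frac14$. Then $H$ is connected, and Corollary~\ref{cor:key} gives $\K(H)\le5(n-1)$.
\end{proof}

The bound in~\cite{LSY} exceeds this one by $(3+2\sqrt5)(n-1)-2$, which is positive for $n\ge2$.

\subsection{The product bound}

\begin{theorem}\label{thm:prod}
If $G$ and $\Gb$ are connected graphs of order $n$, then
\[
\K(G)\K(\Gb)\le\frac52\,n(n-1)^3<\frac{3+\sqrt5}{2}\,n^4 .
\]
\end{theorem}

\begin{proof}
In a connected graph with $n$ vertices and $m$ edges, all effective resistances are at most $n-1$. By \eqref{eq:K}, its Kemeny's constant is therefore at most $m(n-1)\le\frac12n(n-1)^2$. Use this for the larger factor and Theorem~\ref{thm:min} for the smaller.
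\end{proof}

Theorems~\ref{thm:min} and~\ref{thm:prod} together prove Conjecture~\ref{c2}.

\section{Concluding remarks}

Li, Sun and Yang~\cite{LSY} asked for a sharper constant in the resistance bound for diameter two, and for the best leading constant in the minimum bound. In both cases the optimal constant is $2$. Nothing in the preceding sections depends on this discussion.

For the lower bounds, let $k\ge2$ and let $W_k$ be the windmill graph formed by $k$ copies of $K_{k+1}$ sharing one vertex. It has diameter two, $n=k^2+1$ and $2m=k^2(k+1)$. There are $k^3(k-1)$ ordered pairs $(u,v)$ of noncentral vertices in different copies. For each of them, both degrees equal $k$, and two resistances $2/(k+1)$ in series give
\[
r_{W_k}(u,v)=\frac4{k+1}=\frac{2k}{k+1}\Bigl(\frac1k+\frac1k\Bigr).
\]
Keeping only these pairs in \eqref{eq:K}, we find
\[
\K(W_k)\ge\frac{k^3(k-1)\cdot k^2}{2k^2(k+1)}\cdot\frac4{k+1}=\frac{k(k-1)}{(k+1)^2}\cdot2(n-1).
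\]
Letting $k\to\infty$ shows that the constant $2$ cannot be lowered in either inequality of Theorem~\ref{thm:diam}. Since $\overline{W_k}$ is disconnected, the leading constant in the minimum bound is also at least $2$.

A matching upper bound follows when Lemma~\ref{lem:comp} is replaced by a deeper result. By~\cite[Theorem~2]{EK}, all graphs of order $n$ satisfy $\max\{\mu(G),\mu(\Gb)\}\ge1-O(n^{-1/3})$. Corollary~\ref{cor:key} turns this into
\[
\min\{\K(G),\K(\Gb)\}\le2n+O(n^{2/3}).
\]
Thus the windmills are asymptotically extremal. A recent preprint of Bueno and P\'erez~\cite{BP} sharpens the input: for $n\ge4$, $\max\{\mu(G),\mu(\Gb)\}$ is at least the smaller root $\tau$ of $\tau(n-\tau)=n-2$. Since $1/\tau<n/(n-2)$, their result improves the last bound to $2(n-1)^2/(n-2)\le2n+1$.

We have not determined whether the leading constant $2$ can be lowered when $G$ and $\Gb$ are both required to be connected.

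\begin{thebibliography}{99}

\bibitem{AAMM} B. Afshari, S. Akbari, M. J. Moghaddamzadeh, B. Mohar, The algebraic connectivity of a graph and its complement, \emph{Linear Algebra Appl.} 555 (2018) 157--162.

\bibitem{BP} M. I. Bueno, J. P\'erez, Algebraic connectivity of complementary graphs at fixed order, arXiv:2612.17055.

\bibitem{CRRST} A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky, P. Tiwari, The electrical resistance of a graph captures its commute and cover times, \emph{Comput. Complexity} 6 (1996) 312--340.

\bibitem{EK} M. Einollahzadeh, M. M. Karkhaneei, On the lower bound of the sum of the algebraic connectivity of a graph and its complement, \emph{J. Combin. Theory Ser. B} 151 (2021) 235--249; arXiv:1901.02047.

\bibitem{Fie} M. Fiedler, Algebraic connectivity of graphs, \emph{Czechoslovak Math. J.} 23 (1973) 298--305.

\bibitem{KS} J. G. Kemeny, J. L. Snell, \emph{Finite Markov Chains}, Van Nostrand, Princeton, 1960.

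\bibitem{KM} S. Kim, N. Madras, A Nordhaus--Gaddum problem for the spectral gap of a graph, arXiv:2404.15167.

\bibitem{Kim} S. Kim, N. Madras, A. Chan, M. Kempton, S. Kirkland, A. Knudson, Bounds on Kemeny's constant of a graph and the Nordhaus--Gaddum problem, arXiv:2309.05171.

\bibitem{KR} D. J. Klein, M. Randi\'c, Resistance distance, \emph{J. Math. Chem.} 12 (1993) 81--95.

\bibitem{LSY} W. Li, W. Sun, Y. Yang, On two conjectures concerning Kemeny's constant of graphs, arXiv:2608.08797.

\bibitem{Lov} L. Lov\'asz, Random walks on graphs: a survey, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, J\'anos Bolyai Math. Soc., Budapest, 1996.

\bibitem{LRH} U. von Luxburg, A. Radl, M. Hein, Hitting and commute times in large graphs are often misleading, arXiv:1003.1266.

\end{thebibliography}

\end{document}
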